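\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Span}{\operatorname{span}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title[On almost transitive renormings]{On almost transitive renormings of subspaces of quotients of $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Dilworth and Randrianantoanina that, for $1<p<\infty$, $p\ne2$, no infinite-dimensional subspace of a quotient of $\ell_p$ has an equivalent almost transitive norm. Dvoretzky's theorem is replaced by Khintchine's inequality and the choice of a point where the ratio of two norms is extremal. No embedding theorem for quotients is needed. The same argument gives their result on subspaces of Asymptotic-$\ell_p$ spaces.
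\end{abstract}
\maketitle

\section{Introduction}

A Banach space is \emph{transitive} if its surjective linear isometries act transitively on the unit sphere, and \emph{almost transitive} if every orbit of this action is dense in the sphere. The Banach--Mazur rotation problem asks whether Hilbert spaces are the only separable transitive spaces (see the survey \cite{CFR}). Almost transitive spaces are more plentiful, $L_p[0,1]$ for $1\le p<\infty$ being the basic examples, and Deville, Godefroy and Zizler \cite[p.~176]{DGZ} asked if every super-reflexive space is isomorphic to one.

The first counterexample is due to Ferenczi and Rosendal \cite{FR}. Dilworth and Randrianantoanina \cite{DR} then showed that $\ell_p$, $1<p<\infty$, $p\ne2$, is a counterexample, and so is every infinite-dimensional subspace of a quotient of $\ell_p$. In this paper we give a simpler proof of their theorem (Theorem~\ref{main}) and of its companion for Asymptotic-$\ell_p$ spaces (Corollary~\ref{asymptotic}).

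The proof in \cite{DR}, which is also the one described in \cite[Section~2]{CFR}, uses isometries to move the almost Euclidean subspaces supplied by Dvoretzky's theorem. An inductive perturbation argument then produces a block basis whose partial sums grow like $n^{1/2}$ rather than $n^{1/p}$. Subspaces are handled by extending the norm to a space with a basis, asymptotic structure by a blocking theorem of Knaust, Odell and Schlumprecht \cite{KOS}, and quotients by a theorem of Johnson and Zippin \cite{JZ}.

We keep from \cite{DR} the plan of moving a Euclidean subspace and comparing $n^{1/2}$ with $n^{1/p}$. Our observation is that the subspace need only be $K$-isomorphic to a Hilbert space for some fixed $K$. At first sight this is too weak, since the estimate $\|u+w\|^2\le K^2(\|u\|^2+\|w\|^2)$ for orthogonal vectors loses a factor $K^2$ each time it is iterated. But if $u$ maximizes the ratio of the given norm to the Euclidean one, then
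$$\|u+w\|^2\le\|u\|^2+K^2\|w\|^2,$$
and such estimates simply add up. A minimizer gives a similar lower bound, and almost transitivity carries either point close to any prescribed vector of the same norm (Lemma~\ref{contact}).

In the spaces under consideration, $K$-Euclidean subspaces come from Khintchine's inequality, which is the only result we use beyond basic functional analysis. The argument takes place inside the renormed space and needs no basis, so quotients can be treated directly.

Spreading an estimate from one point of an almost transitive space to all points is a familiar device, used for instance by Finet \cite{F}. Ellipsoids touching the unit sphere from inside and from outside were used by Cabello S\'anchez \cite[Section~3]{C} to study renormings of Hilbert spaces.

\section{Almost transitivity}

Scalars may be real or complex, and subspaces are closed. The letters $X$ and $Y$ stand for infinite-dimensional Banach spaces. We write $S_Y$ for the unit sphere of $Y$ and $\cof(Y)$ for the family of its subspaces of finite codimension. A finite-dimensional subspace $E$ is \emph{$K$-Euclidean} if it carries an inner product norm $|\cdot|$ such that $|e|\le\|e\|\le K|e|$ for all $e\in E$.

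\begin{lemma}\label{contact}
Suppose that $Y$ is almost transitive and has $K$-Euclidean subspaces of arbitrarily large dimension. Then for all $x\in Y$ and $H\in\cof(Y)$ there are $y,z\in S_H$ such that
\begin{equation}\label{eq:step}
\|x+y\|^2\le\|x\|^2+2K^2,\qquad \|x+z\|^2\ge\|x\|^2+\frac1{2K^2}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $x\ne0$. Take a $K$-Euclidean subspace $E$ with $\dim E\ge\codim H+2$. Let $M\in[1,K]$ be the maximum of $\|e\|/|e|$ on $E\setminus\{0\}$, attained at a vector $u$ scaled so that $\|u\|=\|x\|$. Given $\delta>0$, choose a linear isometry $T$ of $Y$ with $\|Tu-x\|<\delta$.

The orthogonal complement of $u$ in $E$ has dimension greater than $\codim H$, so it contains a vector $w$ with $\|w\|=1$ and $Tw\in H$. Now $\|x+Tw\|$ differs from $\|Tu+Tw\|=\|u+w\|$ by less than $\delta$, and
$$\|u+w\|^2\le M^2(|u|^2+|w|^2)\le\|x\|^2+K^2.$$
Hence $y=Tw$ satisfies the first inequality if $\delta$ is small enough.

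For the second, let $u$ instead attain the minimum $m\ge1$ of $\|e\|/|e|$, and choose $T$ and $w$ in the same way. Then
$$\|u+w\|^2\ge m^2(|u|^2+|w|^2)\ge\|x\|^2+K^{-2},$$
and we take $z=Tw$.
\end{proof}

Let $1\le p\le\infty$. We say that $Y$ has \emph{property} $(A_p)$ if there is a constant $C$ such that, for every $n$,
$$\exists H_1\in\cof(Y)\ \ \forall y_1\in S_{H_1}\ \ \dots\ \ \exists H_n\in\cof(Y)\ \ \forall y_n\in S_{H_n}$$
we have
\begin{equation}\label{eq:lp}
C^{-1}\|a\|_p\le\Big\|\sum_{i=1}^n a_iy_i\Big\|\le C\|a\|_p
\quad\text{for all scalar sequences } a=(a_i)_{i=1}^n.
\end{equation}
Thus $H_i$ may depend on $n$ and on $y_1,\dots,y_{i-1}$. This is the coordinate-free form of the asymptotic $\ell_p$ condition of Maurey, Milman and Tomczak-Jaegermann \cite{MMT}. It passes to infinite-dimensional subspaces, by intersecting each $H_i$ with the subspace. It also passes to equivalent norms: renormalizing the $y_i$ multiplies them by factors bounded above and away from zero, which only changes $C$.

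\begin{theorem}\label{general}
If $Y$ has $(A_p)$, $1\le p\le\infty$, and admits an equivalent almost transitive norm, then $p=2$.
\end{theorem}

\begin{proof}
Equip $Y$ with the almost transitive norm. By \eqref{eq:lp}, $Y$ contains uniformly isomorphic copies of the spaces $\ell_p^N$, and these in turn contain uniformly isomorphic copies of the spaces $\ell_2^d$. Indeed, for $p<\infty$ Khintchine's inequality \cite[Theorem~2.b.3]{LT} says that
$$\Big(2^{-d}\sum_{\varepsilon\in\{-1,1\}^d}\Big|\sum_{i=1}^d\varepsilon_ia_i\Big|^p\Big)^{1/p}$$
is equivalent to $\|a\|_2$ with constants depending only on $p$. For $p=\infty$, take inner products with the points of a finite $\frac12$-net in the sphere of $\ell_2^d$. So Lemma~\ref{contact} applies for some $K$.

Fix $n$. As each $H_i$ is given by $(A_p)$, choose $y_i\in S_{H_i}$ satisfying the first inequality of \eqref{eq:step} for $x=\sum_{j<i}y_j$. Adding these inequalities and using \eqref{eq:lp}, we get
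$$C^{-2}n^{2/p}\le\|y_1+\dots+y_n\|^2\le2K^2n.$$
Starting afresh with the second inequality of \eqref{eq:step}, we get $z_1,\dots,z_n$ with
$$\frac{n}{2K^2}\le\|z_1+\dots+z_n\|^2\le C^2n^{2/p}.$$
As $C$ and $K$ are independent of $n$, this forces $p=2$.
\end{proof}

\subsection{Quotient spaces}

It remains to check $(A_p)$. For $\ell_p$ itself this is the usual gliding hump argument. The case of quotients is also known, and we include a direct proof. The identity \eqref{eq:mp} below is property $(m_p)$ of Kalton and Werner \cite{KW}.

\begin{lemma}\label{quotient}
Let $1<p<\infty$ and let $X$ be the $\ell_p$-sum of a sequence of finite-dimensional spaces. Then every infinite-dimensional quotient $Y$ of $X$ has $(A_p)$.
\end{lemma}

\begin{proof}
In $X$ we have
\begin{equation}\label{eq:mp}
\|x+y_k\|^p=\|x\|^p+\|y_k\|^p+o(1)\qquad\text{whenever } y_k\to0\text{ weakly},
\end{equation}
because $(y_k)$ is bounded and tends to zero coordinatewise, while $x$ is a limit of finitely supported vectors.

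The same holds in $Y$. To see this, let $Q\colon X\to Y$ be the quotient map, let $x\in Y$, and let $(y_k)$ be weakly null in $Y$. Since $X$ is reflexive, $x$, $y_k$ and $x+y_k$ have preimages $u$, $v_k$ and $w_k$ of the same respective norms. It suffices to verify \eqref{eq:mp} along some subsequence of any given subsequence, so we may assume that $v_k\to v$ and $w_k\to w$ weakly. Then $Qv=0$ and $Qw=x$, and \eqref{eq:mp} in $X$ gives
\begin{align*}
\|x+y_k\|^p&\le\|u+(v_k-v)\|^p=\|x\|^p+\|y_k\|^p-\|v\|^p+o(1),\\
\|x+y_k\|^p&=\|w\|^p+\|w_k-w\|^p+o(1)\ge\|x\|^p+\|y_k\|^p+o(1).
\end{align*}
This proves \eqref{eq:mp} in $Y$.

Consequently, for every finite-dimensional $F\subset Y$ and every $\lambda>1$ there is $H\in\cof(Y)$ such that
\begin{equation}\label{eq:split}
\lambda^{-1}(\|x\|^p+\|y\|^p)\le\|x+y\|^p\le\lambda(\|x\|^p+\|y\|^p)\qquad(x\in F,\ y\in H).
\end{equation}
Otherwise, let $(f_j)$ be dense in the separable space $Y^*\subset X^*$, and choose $x_k\in F$ and $y_k\in\bigcap_{j\le k}\ker f_j$ violating \eqref{eq:split}, with $\|x_k\|^p+\|y_k\|^p=1$. Then $y_k\to0$ weakly. Along a subsequence $(x_k)$ converges in norm, and \eqref{eq:mp} gives $\|x_k+y_k\|^p\to1$, a contradiction.

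Finally, given $n$, let $H_i$ satisfy \eqref{eq:split} for $F=\Span\{y_j:j<i\}$ and $\lambda=2^{1/n}$. Iterating \eqref{eq:split} gives \eqref{eq:lp} with $C=2$.
\end{proof}

We have reached the main result, which is \cite[Corollary~2.11]{DR}.

\begin{theorem}\label{main}
Let $1<p<\infty$, $p\ne2$. Let $Y$ be isomorphic to an infinite-dimensional subspace of a quotient of $\ell_p$ or, more generally, of a quotient of the $\ell_p$-sum of a sequence of finite-dimensional spaces. Then $Y$ has no equivalent almost transitive norm.
\end{theorem}

\begin{proof}
By Lemma~\ref{quotient}, $Y$ has $(A_p)$. Apply Theorem~\ref{general}.
\end{proof}

\subsection{Asymptotic-$\ell_p$ spaces}

Theorem~\ref{general} also contains \cite[Theorems~2.4 and~2.10]{DR}, after a translation of definitions. Let $X$ have a Schauder basis $(e_j)$, and let $X_m$ be the closed span of $(e_j)_{j>m}$. A normalized basis $(b_i)_{i=1}^n$ of an $n$-dimensional space belongs to the \emph{asymptotic structure} $\{X,(e_j)\}_n$ if, for each $\varepsilon>0$,
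$$\forall m_1\ \exists x_1\in X_{m_1}\ \dots\ \forall m_n\ \exists x_n\in X_{m_n}$$
such that $(x_i)$ is $(1+\varepsilon)$-equivalent to $(b_i)$. The space $X$ is \emph{Asymptotic-$\ell_p$} if all these bases, for all $n$, satisfy \eqref{eq:lp} with one constant $C$. Examples are $\ell_p$ for $1\le p<\infty$, and $c_0$ for $p=\infty$.

\begin{cor}\label{asymptotic}
Let $1\le p\le\infty$, $p\ne2$. An infinite-dimensional subspace of an Asymptotic-$\ell_p$ space $X$ has no equivalent almost transitive norm.
\end{cor}

\begin{proof}
By Theorem~\ref{general} we only need the standard fact that $X$ has $(A_p)$ (cf.\ \cite[Section~1.5]{MMT}). Suppose that $(A_p)$ with constant $2C$ fails for some $n$. Then there are unit vectors $x_i=x_i(m_1,\dots,m_i)\in X_{m_i}$ such that \eqref{eq:lp} with constant $2C$ fails for $(x_i)_{i=1}^n$, whatever the integers $m_1,\dots,m_n$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and put
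$$N(a)=\lim_{m_1,\mathcal U}\cdots\lim_{m_n,\mathcal U}\Big\|\sum_{i=1}^na_ix_i\Big\|.$$
By equicontinuity, each limit is uniform for $a$ in bounded sets. If $a_i$ is the first nonzero coordinate of $a$, applying the basis projections gives $N(a)\ge|a_i|/B$, where $B$ is the basis constant. So $N$ is a norm.

By the definition of the limits, we can choose $m_1,\dots,m_n$ successively, each as large as we please, so that $a\mapsto\|\sum a_ix_i\|$ is as close to $N$ as we wish. Hence the unit vector basis with the norm $N$ belongs to $\{X,(e_j)\}_n$, and it satisfies \eqref{eq:lp} with constant $C$. A sufficiently close $(x_i)$ then satisfies \eqref{eq:lp} with constant $2C$, a contradiction.
\end{proof}

\begin{rem}
The method of \cite{DR} also gives almost isometric information on the asymptotic structure of almost transitive spaces \cite[Theorems~2.3 and~2.8]{DR}. The proofs above bypass those statements and do not reprove them.
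\end{rem}

\end{document}
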